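\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}[1]{\mathbf{1}\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ZSS}{\textsc{Zero-Sum Signaling}}

\begin{document}

\title{Hardness of zero-sum signaling, without PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Rubinstein's theorem that, under the
exponential time hypothesis, optimal signaling in a two-player zero-sum game
takes quasi-polynomial time to approximate within some additive constant. Our
reduction starts from ordinary 3SAT. It does not use the PCP theorem, and its
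only tool is a greedily constructed error-correcting code.

The proof also sharpens the lower bound from $N^{\tilde\Omega(\log N)}$ to
$N^{\Omega(\log N)}$, which matches the algorithm of Cheng et al.\ up to the
constant in the exponent.
\end{abstract}

\section{Introduction}

A party who knows more than the players of a game can influence the outcome by
choosing what to tell them. How hard is it to make this choice well? Dughmi
\cite{Dughmi} posed the question for two-player zero-sum games. Once the
information has been released, such a game is solved by a linear program, so
any hardness must come from deciding what to release.

\begin{defn}[\ZSS{} \cite{Dughmi}]
The input lists finitely many states of nature, a prior over them, and for each
state $\theta$ a matrix $M_\theta$ of payments from Bob to Alice. A
\emph{signaling scheme} is a publicly known, possibly randomized, map from
states to signals. Both players see the signal $s$, but not the state, and play
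the zero-sum game $\E[M_\theta\mid s]$. The \emph{value of the scheme} is the
expectation over $s$ of Alice's maxmin payoff in this game. The signaler wants
a scheme of maximum value. We write $N$ for the largest of the number of states
and the two players' numbers of pure strategies.
\end{defn}

For payoffs in $[-1,1]$ and any constant $\epsilon>0$, Cheng et al.\
\cite{CCDEHT} find an additive $\epsilon$-approximation in time
$N^{O(\log N)}$. Rubinstein \cite{Rubinstein} proved that, for some constant
$\epsilon>0$, the Exponential Time Hypothesis (ETH) implies a lower bound of
$N^{\tilde\Omega(\log N)}$. The tilde hides powers of $\log\log N$, inherited
from the length of the PCP with which his reduction begins. We reprove his
theorem from first principles, with an explicit $\epsilon$ and without this
loss.

\begin{thm}[Main Result]\label{thm:main}
Under ETH, there is a constant $c>0$ such that no algorithm running in time
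$O(N^{c\log N})$ approximates \ZSS{} with payoffs in $[-1,1]$ to within an
additive $1/100$.
\end{thm}

The theorem applies both to estimating the optimal value and to finding a
nearly optimal scheme, and it holds whether or not schemes may be randomized.

\subsection{Related work}

Dughmi \cite{Dughmi} ruled out an additive FPTAS, assuming that planted clique
is hard. Bhaskar et al.\ \cite{BCKS} ruled out a PTAS under that assumption,
and an FPTAS under $\mathsf{P}\neq\mathsf{NP}$. Using the hardness of finding
the best Nash equilibrium \cite{BKW}, they also proved an ETH lower bound for
choosing a single posterior of maximum value. They noted that an
approximation-preserving reduction from that problem to signaling would
simplify Rubinstein's proof considerably, and left such a reduction open. We
take a different, direct route.

The closest work is \cite{Rubinstein}, which contains the only earlier proof of
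its main theorem that we know. That proof combines Dinur's quasi-linear PCP
\cite{Dinur} with birthday repetition \cite{AIM}, as does \cite{BKW}; the
recent lower bound of Golowich for free games \cite{Golowich} also starts from
a PCP. Rubinstein's proof further uses a partition lemma for the constraint
graph, pairwise independent bits that steer the players into a common subgame,
Alth\"ofer's gadget \cite{Althofer} to make choices nearly uniform, and
consistency payoffs on three scales $\delta,\delta^2,\delta^3$. None of these
is needed here. We do not revisit his results on multiplicative approximation
and on lying.

\subsection{Techniques}

As in \cite{AIM,Rubinstein}, we cut an assignment to $n$ variables into about
$\sqrt n$ blocks of $\sqrt n$ bits, so that a game of size $2^{O(\sqrt n)}$ can
handle a few blocks at a time. Those reductions test constraints chosen at
random, and need a PCP to ensure that many constraints are violated. But a
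zero-sum game comes with an adversary. We let Bob \emph{point to} a violated
clause, so one violated clause is enough.

Encode each block with an error-correcting code, and write the codewords as the
rows of a matrix. In the intended posterior, the state of nature is a random
column of this matrix. Bob accuses a clause by writing down the (at most three)
rows that hold its variables, and his rows are compared with nature's column.
A false accusation must get some row wrong in a constant fraction of its
entries, and is caught with constant probability.

\paragraph{The challenge}
A posterior need not describe a single matrix. If a column is still uncertain
given its index, then Bob may be unable to match it even when the formula is
unsatisfiable. We therefore make Alice pay for uncertainty, by asking her to
predict a parity of nature's column. The payoffs are arranged so that whatever
she gains from Bob's uncertainty, she loses through her own.

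Several ingredients are borrowed. Letting the signaler choose an XOR mask that
turns a random state into a piece of a satisfying assignment is from
\cite{Rubinstein}. Encoding the rows of a matrix and checking a random linear
combination of them against a random column is familiar from the Ligero proof
system \cite{Ligero}. Having an opponent locate the error is the idea behind
refereed games \cite{FK}.

\section{Preliminaries}

For binary vectors, $\oplus$ is entry-wise XOR, $\ip{\cdot}{\cdot}$ is the
inner product modulo $2$, and distance means Hamming distance. The
\emph{complement} of a word is obtained by flipping all its bits. For a matrix
$Y$, we write $Y_i$ for row $i$ and $Y^j$ for column $j$.

\subsubsection*{Exponential Time Hypothesis}

\begin{hypothesis}[ETH \cite{IP}]
For some $\gamma>0$, no algorithm decides 3SAT on $n$ variables in time
$O(2^{\gamma n})$.
\end{hypothesis}

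\subsubsection*{A code that ignores complementation}

We use Gilbert's greedy construction \cite{Gilbert}, treating each word and its
complement alike.

\begin{lem}\label{lem:code}
Let $k\ge3$ and $m=8k$. In time $2^{O(k)}$ we can tabulate maps
$C\colon\bits^k\to\bits^m$ and $D\colon\bits^m\to\bits^k$ such that $D(u)=a$
whenever $u$ is at distance less than $m/8$ from $C(a)$ or from its complement.
\end{lem}

\begin{proof}
Call two words \emph{close} if their distance is below $m/4$ or above $3m/4$.
By Hoeffding's inequality, each word is close to at most a
$2e^{-m/8}=2e^{-k}$ fraction of $\bits^m$. Since $2^k\cdot2e^{-k}<1$,
exhaustive search can pick the $2^k$ words $C(a)$ one at a time so that no two
are close. By the triangle inequality, for each $u$ there is then at most one
$a$ such that $u$ is at distance less than $m/8$ from $C(a)$ or its complement.
Let $D(u)$ be this $a$ if it exists, and $0$ otherwise.
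\end{proof}

\section{Additive hardness}

\begin{thm}\label{thm:reduction}
Given a 3SAT formula $\phi$ on $n$ variables, we can construct in time
$2^{O(\sqrt n)}$ an instance of \ZSS{} with payoffs in $[-1,1]$ such that:
\begin{description}
\item[Completeness] If $\phi$ is satisfiable, some deterministic scheme has
value at least $1/40$.
\item[Soundness] If $\phi$ is unsatisfiable, every scheme has value at most $0$.
\end{description}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:reduction}]
An estimate of the optimal value to within $1/100$ separates the two cases. So
does a scheme whose value is within $1/100$ of optimal, because we can evaluate
it by solving one linear program per signal. As $\log N=O(\sqrt n)$, an
$O(N^{c\log N})$-time algorithm for either task would decide 3SAT in time
$2^{O(cn+\sqrt n)}$, with an absolute constant in the exponent's $O(\cdot)$.
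For small enough $c$ this contradicts ETH.
\end{proof}

\subsubsection*{Construction overview}

Nature draws a column index $j$ and a column $z$. The payoff has three parts.
Alice selects a parity $r$ and \emph{predicts}, for every possible $j$, the
value of this parity on $z$. Bob may \emph{bet} that $r$ vanishes on a nonzero
vector $w$ of his choice; this keeps Alice from selecting only parities that
are easy to predict. Finally, Bob tries to \emph{refute} the posterior, by
presenting rows that decode to a violated clause and yet agree with nature's
column.

\subsubsection*{Formal construction}

We may assume that $\phi$ has at least one clause, and that no clause is empty,
repeated or tautological. Let $k=\max\{3,\lceil\sqrt n\rceil\}$ and $m=8k$, and
take $C,D$ from Lemma \ref{lem:code}. Add unused variables until there are
$k^2$, and split them arbitrarily into $k$ blocks of size $k$.

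A \emph{refutation} is a family $R=(u_i)_{i\in I}$ of words in $\bits^m$,
indexed by a set $I\subseteq[k]$ of size at most $3$, with the following
property: assigning $D(u_i)$ to block $i$, for each $i\in I$, makes every
literal of some clause of $\phi$ false. Refutations exist because $D$ is onto.

\paragraph{States of nature}
The state $(j,z)$ is uniform over $[m]\times\bits^k$.

\paragraph{Strategies}
Alice plays a pair $(r,f)\in\bits^k\times\bits^m$. Bob plays a pair $(w,R)$,
where $w\in\bits^k$ and $R=(u_i)_{i\in I}$ is a refutation.

\paragraph{Payoffs}
Bob pays Alice $U/5$, where
$U\triangleq U_{\text{predict}}+U_{\text{bet}}+U_{\text{refute}}$ and
\begin{align*}
U_{\text{predict}} &\triangleq -4\cdot\ind{f_j\neq\ip rz},\\
U_{\text{bet}} &\triangleq 2\cdot\ind{\ip rw=1}-\ind{w\neq0},\\
U_{\text{refute}} &\triangleq \ind{[u_i]_j\neq z_i\text{ for some }i\in I}.
\end{align*}
Since $-5\le U\le2$, the payoffs lie in $[-1,1]$. There are $m2^k$ states,
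$2^{k+m}$ strategies for Alice, and at most $2^k(k2^m)^3$ for Bob. The whole
instance can therefore be written down in time
$2^{O(k)}=2^{O(\sqrt n)}$.\footnote{Distinct states have distinct matrices, so
a scheme can equally be viewed as a function of the matrix, as in
\cite{Rubinstein}. Indeed, fix a strategy of Bob with $w=0$. Subtracting the
value of $U$ at $(r,f)=(0,0)$ leaves $U_{\text{predict}}$ as a function of
$(r,f)$. This function determines $j$ (take $r=0$) and $z$ (take $f=0$).}

\subsubsection*{Completeness}

\begin{lem}\label{lem:completeness}
If $\phi$ is satisfiable, there is a deterministic scheme under which, after
every signal, Alice can guarantee $\E[U]\ge1/8$.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_k\in\bits^k$ be the blocks of a satisfying
assignment, and let $X$ be the $k\times m$ matrix with rows $X_i=C(\alpha_i)$.
In state $(j,z)$, the scheme sends
\[
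s\triangleq z\oplus X^j .
\]
For each fixed $j$ the signal is uniform, so it is independent of $j$. Thus,
conditioned on $s$, the index $j$ is uniform and $z=Y^j$, where $Y$ is obtained
from $X$ by complementing the rows $i$ with $s_i=1$.

Alice draws $r$ uniformly and sets $f_\ell=\ip r{Y^\ell}$ for all
$\ell\in[m]$. Then $U_{\text{predict}}=0$. Fix any strategy $(w,R)$ of Bob. If
$w=0$ then $U_{\text{bet}}=0$, and otherwise $\ip rw$ is a fair bit; in both
cases $\E[U_{\text{bet}}]=0$.

The refutation $R$ falsifies a clause that the assignment satisfies, so
$D(u_i)\neq\alpha_i$ for some $i\in I$. The row $Y_i$ is $C(\alpha_i)$ or its
complement. By Lemma \ref{lem:code}, $u_i$ differs from $Y_i$ in at least $m/8$
positions. Since $j$ is uniform and $z_i=[Y_i]_j$, we get
$\E[U_{\text{refute}}]\ge1/8$.
\end{proof}

\subsubsection*{Soundness}

\begin{lem}\label{lem:soundness}
If $\phi$ is unsatisfiable, then for every posterior $\mu$ over the states, Bob
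can guarantee $\E[U]\le0$.
\end{lem}

\begin{proof}
Bob privately samples a $k\times m$ matrix $Y$, drawing each column $Y^\ell$
independently from the distribution of $z$ under $\mu$ conditioned on $j=\ell$.
(If $j=\ell$ has probability zero, he sets $Y^\ell=0$.) The assignment
$D(Y_1),\dots,D(Y_k)$ violates some clause. He lets $I$ be the set of blocks
containing that clause's variables, and plays the refutation
$R=(Y_i)_{i\in I}$. He also draws a fresh sample $(j',z')\sim\mu$ and plays
\[
w\triangleq z'\oplus Y^{j'} .
\]

Fix any strategy $(r,f)$ of Alice. With the true state $(j,z)\sim\mu$
independent of Bob's samples, put
\[
p\triangleq\Pr\left[f_j\neq\ip rz\right],
\qquad
q\triangleq\Pr\left[z\neq Y^j\right].
\]
Then $\E[U_{\text{predict}}]=-4p$. Also $\E[U_{\text{refute}}]\le q$, because
$U_{\text{refute}}=0$ whenever $z=Y^j$.

It remains to bound the bet. The triples $(j',z',Y)$ and $(j,z,Y)$ have the
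same distribution, so $\Pr[w\neq0]=q$. If $\ip rw=1$, then one of $\ip r{z'}$
and $\ip r{Y^{j'}}$ differs from $f_{j'}$. Each of the pairs $(j',z')$ and
$(j',Y^{j'})$ has distribution $\mu$, so a union bound gives
$\Pr[\ip rw=1]\le2p$. Hence $\E[U_{\text{bet}}]\le4p-q$, and
\[
\E[U]\le-4p+(4p-q)+q=0.\qedhere
\]
\end{proof}

Alice's payoff is $U/5$, so averaging Lemmas \ref{lem:completeness} and
\ref{lem:soundness} over the signal proves Theorem \ref{thm:reduction}.

\end{document}
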